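\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Def}{Def}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\tr}{tr}
\def\C{\mathbb C}\def\P{\mathbb P}\def\O{\mathcal O}
\def\X{\mathcal X}\def\Y{\mathcal Y}\def\T{\mathcal T}
\def\g{\mathfrak g}\def\h{\mathfrak h}\def\m{\mathfrak m}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fc{\mathfrak c}
\def\fe{\mathfrak e}\def\fl{\mathfrak l}\def\fp{\mathfrak p}
\def\fs{\mathfrak s}\def\ft{\mathfrak t}\def\fu{\mathfrak u}
\def\fv{\mathfrak v}\def\fw{\mathfrak w}\def\fz{\mathfrak z}
\def\ant{{\rm ant}}\def\aff{{\rm aff}}
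\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Deformations of schemes with vector fields]{Jacobi cohomology\\ and deformations of schemes with vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Ran's classification of the deformations of an algebraic scheme $X/\C$ to schemes with vector fields. If these come from a connected algebraic group $G$, as they do for every proper $X$, then deformations are the orbits of an explicit Lie algebra, depending only on $G$, on the points of a Jacobi cohomology ring. A finite-dimensional Lie algebra suffices for all such $X$ if and only if the largest affine quotient of $G$ has unipotent radical of dimension at most one. For certain elliptic ruled surfaces, the deformation groupoid is not a quotient of any formal scheme by a finite-dimensional Lie algebra.
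\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Overview}
Let $X$ be an algebraic scheme, i.e.\ a separated scheme of finite type over $\C$, and let $\Def_X(S)$ be the set of equivalence classes of its flat deformations over a local artin $\C$-algebra $S$. Ran \cite{Ran} attaches to $X$ a semi-simplicial Lie algebra $\T_X$ and, through its Jacobi-Bernoulli cohomology, a ring $R_X$. His classification theorem \cite[Thm.~3.1]{Ran} reads
\begin{equation}\label{ran}
\Def_X(S)=\Hom(R_X,S)\qquad\text{if } H^0(\T_X)=0 .
\end{equation}
The Lie-theoretic machinery behind it is by now fully developed (cf.\ \cite{HS, FMM, MM, Man}). For arbitrary $X$ it describes deformations as Maurer-Cartan elements modulo a large gauge group. It also yields a semiuniversal ring $R$, again dual to a Jacobi cohomology group, with a surjection $\Hom(R,S)\to\Def_X(S)$.

To extend (\ref{ran}) one must describe the fibres of this surjection, and the natural guess is that they are orbits of $H^0(\T_X)$. For proper $X$ with reductive automorphism group this follows from Rim's theorem \cite{Rim}; see also \cite{Do2} for the dgla version and \cite{AHR} for algebraic stacks. Manifolds whose connected automorphism group is a complex torus are considered in \cite[Thm.~1.6]{RW}. In the opposite direction, Doan \cite{Do1} showed that the automorphism group of the Hirzebruch surface $\mathbb F_2$ does not act on its semiuniversal family, and he gave a similar example for singularities \cite{Do3}. This leaves open which groups fall on which side, and whether in the bad cases some other finite-dimensional Lie algebra would serve.

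We settle both questions. To a connected algebraic group $G$, affine or not, we attach an explicit Lie algebra $\tilde\g$ mapping onto $\g=\Lie G$. Suppose $G$ acts on $X$ and accounts for all its vector fields, as $\Aut^0(X)$ does whenever $X$ is proper. We show that $\tilde\g$ acts on $R$ and that
\begin{equation}\label{main}
\Def_X(S)=\Hom(R,S)/\exp(\tilde\g\otimes\m_S)
\end{equation}
(Theorem \ref{class}). For $G=1$ this is (\ref{ran}). Let $u(G)$ be the dimension of the unipotent radical of the largest affine quotient of $G$. If $u(G)\le1$, then $\tilde\g=\g$ and the guess above is right.

Our second main result is that this is the exact range. For \emph{every} $G$ with $u(G)\geq2$ there is a smooth projective variety $X$ with $\Aut^0(X)=G$ for which (\ref{main}) fails with \emph{any} finite-dimensional Lie algebra in place of $\tilde\g$ (Theorem \ref{sharp}). This holds even if the algebra is only asked to act on $R$, and not on the family.

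One may still try to enlarge $R$. For projective $X$ with $H^1(\O_X)=H^2(\O_X)=0$, for instance, the Hilbert scheme presents the groupoid of deformations as a quotient by $\mathfrak{pgl}_n$. We show that no presentation by a finite-dimensional Lie algebra exists for certain ruled surfaces over an elliptic curve (Theorem \ref{ruled}). This last result concerns the groupoid. We do not decide whether the set-valued functor alone always has such a presentation over some larger ring.

For the positive result we build a tower of algebraic groups over $G$ acting on the truncations of the semiuniversal family, and lift $\tilde\g$ through it. For affine $G$ this is in the spirit of Rim's obstruction argument. For the converse we study vector fields along a slice to an orbit in a linear representation. A finite-dimensional algebra of such fields has a term of top order. This forces a certain extension of modules to be prolongable, and Poincar\'e duality forbids that once the unipotent radical has dimension at least two.

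\section{Algebraic groups and Lie algebras}
Lie algebras of groups are denoted by the corresponding gothic letters. Modules over algebraic groups are rational, and finite-dimensional unless they are spaces of functions or sections. For the structure theory used here see \cite{Br}.

\subsection{The covering algebra}
A connected algebraic group $G$ has a largest connected affine normal subgroup $G_\aff$, and a smallest normal subgroup $G_\ant$ with affine quotient. By Rosenlicht's theorem, $G_\ant$ is connected and central, and $G=G_\aff G_\ant$. Fix a Levi decomposition $G_\aff=L\ltimes U$, with $L$ reductive and $U$ unipotent. The central subgroup $D=G_\aff\cap G_\ant$ is a product $D_s\times C$, where $D_s\subset L$ is diagonalizable and $C\subset U$ is a vector group. Thus
$$u(G)=\dim U/C .$$
Choose a complement $\fz$ to $\Lie D_s$ in $\fa=\Lie G_\ant$, and an $L$-stable complement $\fw$ to $[\fu,\fu]+\fc$ in $\fu$. The \emph{covering algebra} of $G$ is
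$$\tilde\g=\fz\oplus(\fl\ltimes{\rm Free}(\fw)),$$
where $\fz$ is central and ${\rm Free}(\fw)$ is the free Lie algebra on $\fw$. It has an evident homomorphism to $\g$.

\begin{lem}\label{cover}
\begin{enumerate}
\item The map $\tilde\g\to\g$ is surjective, and bijective if $u(G)\le1$.
\item Let $G=B_0\leftarrow B_1\leftarrow\cdots$ be surjections of connected algebraic groups with unipotent kernels. Then $\tilde\g\to\g$ lifts to compatible homomorphisms $\tilde\g\to\Lie B_n$. If $G$ is affine and $u(G)\le1$, these come from compatible sections $G\to B_n$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We have $\g=\fa+\fl+\fu$, and $\fw$ generates the nilpotent algebra $\fu/\fc$. If $u(G)\le1$, then ${\rm Free}(\fw)=\fw$ has dimension $u(G)$, so $\dim\tilde\g=\dim\g$.

(ii) Suppose given a homomorphism $L\to B_n$, an $L$-linear map $\fw\to\Lie B_n$ and a linear map $\fz\to\Lie(B_n)_\ant$. As $(B_n)_\ant$ is central, these define a homomorphism $\tilde\g\to\Lie B_n$. All three lift to $B_{n+1}$. The first lifts because an extension of $L$ by a unipotent group splits, and the second by complete reducibility. The third lifts because the image of $(B_{n+1})_\ant$ in $B_n$ has affine quotient, hence contains $(B_n)_\ant$. If $G$ is affine and $u(G)\le1$, the lift of $\fw=\fu$ lies in the Lie algebra of the preimage of $U$. That group is unipotent, so the lift can be exponentiated.
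\end{proof}

\subsection{Modules and orbits}
In this subsection $G$ is connected and affine, with unipotent radical $U\ne1$.

\begin{lem}\label{mod}
Let $Q,M$ be $G$-modules.
\begin{enumerate}
\item For any $m$ there is a $G$-module $T\supset Q$ such that $Q\subset x^mT$ for every nonzero $x$ in the centre of $\fu$.
\item If $\dim U\ge2$, there is a $G$-module $T\supset Q$ such that the restriction $\Ext^1_\fu(T,M)\to\Ext^1_\fu(Q,M)$ is zero.
\end{enumerate}
\end{lem}
\begin{proof}
Embed $Q$ in a sum $I$ of copies of $\O(G)$. Over $U$, this is a sum of copies of the polynomial ring $\O(U)$. In exponential coordinates a central $x$ acts as a constant vector field. Now $Q$ lies in finitely many copies and in degrees $\le k$, say. For (i), take a submodule $T\subset I$ containing the polynomials of degree $\le k+m$ in those copies.

For (ii) put $u=\dim U$. By Poincar\'e duality, $\Ext^1_\fu(T,M)$ is dual to $H^{u-1}(\fu,T\otimes M^*)$. The $U$-module $I\otimes M^*$ is again a sum of copies of $\O(U)$, and $H^{u-1}(\fu,\O(U))=0$, being de Rham cohomology of an affine space in positive degree. Hence the finite-dimensional space $H^{u-1}(\fu,Q\otimes M^*)$ maps to zero in $H^{u-1}(\fu,T\otimes M^*)$ for $T\subset I$ large enough.
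\end{proof}

\begin{lem}\label{orbit}
Let $H\supset G$ be a connected affine group with $H/G$ quasi-affine, and let $T\supset\h/\g$ be a $G$-module. There are an $H$-module $V$ with trivial generic stabilizer, a $G$-fixed vector $v\in V$ with stabilizer algebra $\g$, and a $G$-linear map $T\to V$ extending the map $\xi\mapsto\xi v$ on $\h/\g$.
\end{lem}
\begin{proof}
Let $Y=H/G$, with base point $y$. The homogeneous bundle $\mathcal E$ with fibre $T^*$ surjects onto $\Omega_Y$. Let $A$ be the $H$-module of pairs $(f,\omega)\in\O(Y)\oplus\Gamma(\mathcal E)$ such that $\omega$ maps to $df$.

Choose $s\in\O(Y)$ with $s(y)=1$ and $Y_s$ affine. For any $f\in\O(Y)$ vanishing at $y$ and $n\gg0$, the forms $s^n\,df$ and $s^n\,ds$ lift to $\Gamma(\mathcal E)$. So does $d(s^{n+1}f)$, whose value at $y$ is $df_y$. Hence there is a finite-dimensional submodule $A_0\subset A$ such that the covectors $df_y$, for $(f,\omega)\in A_0$, span $T_y^*Y$.

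Put $V=A_0^*$ and $v(f,\omega)=f(y)$, and send $t\in T$ to the functional $(f,\omega)\mapsto\langle\omega(y),t\rangle$. Since $(\xi v)(f,\omega)=df_y(\xi)$, the assertions about $v$ and $T$ hold. To make the generic stabilizer trivial, add to $V$ sufficiently many copies of a faithful module.
\end{proof}

\subsection{Unsplit embeddings}
Now let $G$ be any connected algebraic group with $u(G)\ge2$. The kernel $L_0$ of the action of $L$ on $\fu$ is normal in $G$ and contains $D_s$. Put
$$G_*=L_0G_\ant,\qquad \bar G=G/G_*=\bar L\ltimes\bar U,\qquad \bar L=L/L_0,\quad \bar U=U/C .$$
As $L$ is reductive and fixes $\fc$, the group $\bar L$ acts faithfully on $\bar\fu$.

\begin{lem}\label{unsplit}
There is a connected algebraic group $H\supset G$ in which $G_*$ is normal, such that $\bar H=H/G_*$ is affine, $\bar H/\bar G$ is quasi-affine, and $\bar\g$ is not a direct summand of the $\bar\fu$-module $\bar\h$.
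\end{lem}
\begin{proof}
Call a connected affine group $P\supset\bar G$ \emph{unsplit} if no $\bar\fu$-linear map $\fp\to\bar\g$ is the identity on $\bar\fu$. Let $G_1=\bar L\ltimes U$, a central extension of $\bar G$ by $C$. It suffices to embed $G_1$ in a connected affine group $H_1$ with $C$ central and $H_1/C$ unsplit. Indeed $G_\aff$ then embeds diagonally in $H_1\times L$, with $D$ central, and we may take
$$H=(H_1\times L\times G_\ant)/D\ \supset\ (G_\aff\times G_\ant)/D=G .$$
Here $\bar H=H_1/C\times\bar L$ is unsplit, and $H/G=H_1/U$ is quasi-affine because $U$ is unipotent.

Put $r=\dim\bar G$, so that $\bar\fu^r\bar\g=0$. There are three cases.

(a) \emph{$\bar U$ is commutative and some element of $\fl$ acts on $\bar\fu$ as the identity.} The bracket $\bigwedge^2\bar\fu\to\fc$ then vanishes for reasons of weight, so $G_1=C\times\bar G$. Embed $\bar G$ in $GL_n$ and take $H_1=C\times GL_n$. By the Jacobson-Morozov theorem, any $x\in\bar\fu$ lies in $\ad(x)^2\mathfrak{gl}_n$, whereas $\ad(x)^2\bar\g=0$. So $GL_n$ is unsplit, and we are done.

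(b) \emph{$\bar U$ is commutative and there is no such element.} Put $P=GL(\bar\fu)\ltimes\bar U$. A map $\fp\to\bar\g$ of the forbidden kind would send $1\in\mathfrak{gl}(\bar\fu)$ to an element acting on $\bar\fu$ as the identity. So $P$ is unsplit.

(c) \emph{$\bar U$ is not commutative.} Let $B$ be its centre. By Lemma \ref{mod}(i) there is a $\bar G/B$-module $T\supset\fb$ with $\fb\subset\bar\fu^rT$. Put $P=(\bar G\ltimes T)/B$, with $B$ embedded antidiagonally. Every $\bar\fu$-linear map $\fp\to\bar\g$ kills $\fb$, so $P$ is unsplit.

In cases (b) and (c), the quotient $P/\bar G$ is $GL(\bar\fu)/\bar L$ or $T/\fb$, hence affine. Therefore $I=\fc\otimes\O(P)$ is an injective $\bar G$-module \cite{CPS}. So the class of $G_1$ in $H^2(\bar G,\fc)$ dies in $H^2(\bar G,M)$ for some finite-dimensional $P$-submodule $M\subset I$ containing the constants $\fc$. This embeds $G_1$ in $P\ltimes M$, with $C$ central.

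Being a summand of a sum of copies of $\O(\bar G)$, the module $I$ satisfies $I=\bar\fu I$. So there is a finite-dimensional $P$-submodule $M'\subset I$ with $M\subset\bar\fu^rM'$. Take $H_1=P\ltimes M'$. A $\bar\fu$-linear map $\h_1/\fc\to\bar\g$ kills $M$, and therefore induces one on $(\fp\ltimes M)/M=\fp$. As $P$ is unsplit, so is $H_1/C$.
\end{proof}

\subsection{Slice algebras}
Let $V$ be a module over an algebraic group $H$, and let $v\in V$ have stabilizer algebra $\g$. Put $Q=\h v$, choose a vector space complement $N$ to $Q$, and regard $N\simeq V/Q$ as a $\g$-module. Let $\hat\O$ be the ring of formal power series on $N$. The \emph{slice algebra} $\fs(H)$ consists of the $\xi\in\h\otimes\hat\O$ such that
$$\xi^\sharp(n):=\xi(n)(v+n)$$
takes values in $N$. Its bracket is the usual one for an action Lie algebroid:
\begin{equation}\label{bracket}
[\xi,\eta](n)=[\xi(n),\eta(n)]-d\eta_n(\xi^\sharp(n))+d\xi_n(\eta^\sharp(n)).
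\end{equation}
As the kernel of a surjection $\h\otimes\hat\O\to V/N\otimes\hat\O$, the module $\fs(H)$ is a direct summand of $\h\otimes\hat\O$, with fibre $\g$. Filtering by order of vanishing, we get
$$\gr\fs(H)=\g\otimes\Sym N^* .$$
The bracket here is again (\ref{bracket}), now with $\xi^\sharp(n)=\xi(n)n$ computed in the $\g$-module $N$.

\begin{prop}\label{slice}
Let $u(G)\ge2$ and let $H$ be as in Lemma \ref{unsplit}. There are an $\bar H$-module $V$ with trivial generic stabilizer and a vector $v$ with stabilizer algebra $\bar\g$, such that no finite-dimensional subalgebra of $\fs(\bar H)$ maps onto $\bar\g$.
\end{prop}
\begin{proof}
We drop the bars. Put $Q=\h/\g$, $r=\dim\g$ and $m=r+2r^2$. By Lemma \ref{mod} there are $G$-modules $Q\subset T_1\subset T$ such that $\Ext^1_\fu(T_1,\g)\to\Ext^1_\fu(Q,\g)$ is zero, and $T_1\subset x^mT$ for all nonzero $x$ in the centre of $\fu$. Take $V,v$ and $T\to V$ from Lemma \ref{orbit}.

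Suppose $\fe\subset\fs(H)$ is a finite-dimensional subalgebra with $\gr^0\fe=\g$. Then $K=\gr^1\fe$ is a submodule of $\Hom(N,\g)$. The map
$$\Psi:N\to\Hom(K,\g),\qquad \Psi_n(q)=q(n),$$
is $\g$-linear. Let $N_0$ be its kernel and $V_0\subset V$ the preimage of $N_0$.

\emph{Step 1: the extension $\h$ of $Q$ by $\g$ is the restriction of a $\g$-module extension of $V_0$ by $\g$.} Write $\xi=\xi_0+\xi_1+\cdots$ for the Taylor expansion of $\xi\in\fs(H)$, and put $A_\xi n=\xi_0n+\xi_1(n)v\in N$. This is the action of $\xi_0$ on $N\simeq V/Q$. By (\ref{bracket}),
$$[\xi,\eta]_1(n)=[\xi_0,\eta_1(n)]-[\eta_0,\xi_1(n)]-\eta_1(A_\xi n)+\xi_1(A_\eta n).$$
This identity says that
$$\xi\cdot(a,n)=([\xi_0,a]-\xi_1(n),\,A_\xi n)$$
defines a representation of $\fs(H)$ on $\h\oplus N$. The map $(a,n)\mapsto av+n$ onto $V$ is equivariant, with kernel $\g$. The preimage of $V_0$ is $\h\oplus N_0$, on which the kernel of $\fe\to\g$ acts trivially. It is the required extension.

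\emph{Step 2: $x^mV\subset V_0$ for some nonzero $x$ in the centre of $\fu$.} We may assume $K\ne0$. Let $\zeta\neq0$ be a homogeneous element of top degree in $\gr\fe$. Then $[\zeta,q]=0$ for all $q\in K$. Fix $n\in N$ with $z=\zeta(n)\ne0$. By (\ref{bracket}),
$$q(zn)=[z,q(n)]+d\zeta_n(q(n)n)\qquad(q\in K).$$
In other words $z\cdot\Psi_n=\alpha\circ\Psi_n$ for some $\alpha\in\End(\g)$. For any $\beta\in\End(\g)$ we get
$$z\cdot(\beta\circ\Psi_n)=([\ad z,\beta]+\beta\alpha)\circ\Psi_n .$$
So $\Psi_n$ lies in a $z$-stable subspace of dimension $\le r^2$.

Thus a general vector of $N'=N/N_0$ is killed by $f(z)$ for some $z\ne0$ and some monic polynomial $f$ of degree $r^2$. The pairs $(z,f)$ form a variety of dimension $r+r^2$. Hence for one of them $\ker f(z)$ has codimension $\le r+r^2$ in $N'$. For that $z$, the operators $1,z,\dots,z^m$ on $N'$ are linearly dependent.

The elements of $\g$ with this last property form a closed $G$-stable cone. By Borel's fixed point theorem, the cone contains a nonzero $U$-fixed element $x$. The component of $x$ in $\fl$ acts trivially on $\fu/[\fu,\fu]$, hence on $\fu$, so it vanishes by faithfulness. Therefore $x$ is central in $\fu$. In particular it acts nilpotently, and $x^mN'=0$.

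By Step 2, $T_1$ maps into $V_0$. By Step 1, the class of $\h$ in $\Ext^1_\fu(Q,\g)$ then comes from $\Ext^1_\fu(T_1,\g)$, so it is zero. This contradicts Lemma \ref{unsplit}.
\end{proof}

\section{The semiuniversal family}
\subsection{The Jacobi ring}
Let $X$ be an algebraic scheme. Write $H^0,H^1$ for its spaces of vector fields and of first-order deformations. The functor $\Def_X$ is that of Maurer-Cartan elements modulo gauge in a dgla $\ft$ \cite{MM}. Let $\ft'\subset\ft$ be the sum of $\ft^{\ge2}$ and a complement to $d\ft^0$ in $\ft^1$. Its Jacobi complex $J(\ft')=\bigoplus_{n\geq1}\Sym^n(\ft'[1])$ lives in degrees $\ge0$, and we set
$$R=\C\oplus H^0(J(\ft'))^* .$$
This is the pro-artin ring of formal functions on $\ft'^1$ modulo the Maurer-Cartan equations. We write $\m$ for its maximal ideal. Homomorphisms and derivations of $R$ are always understood to be continuous.

Since $\ft'\to\ft$ is bijective on first and second cohomology, the map $\Hom(R,-)\to\Def_X$ is smooth, and bijective on tangent spaces \cite{Man}. Since $H^1$ has at most countable dimension, $R$ has a countable basis of open ideals. So $R$ carries a formal deformation $\X$ of $X$, the \emph{semiuniversal family}. If $H^0=0$, then $R$ prorepresents $\Def_X$ and is therefore the ring $R_X$ of (\ref{ran}).

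We need semiuniversality with parameters. Let $A$ be a finitely generated $\C$-algebra and put $S_A=\C\oplus(\m_S\otimes A)\subset S\otimes A$. Let $X'$ be a flat $S\otimes A$-scheme whose reduction modulo $\m_S$ is identified with $X_A=X\times\Spec A$. A \emph{classifying pair} for $X'$ is a homomorphism $a:R\to S_A$ with open kernel, together with an isomorphism $\theta:X'\to a^*\X$ over $S\otimes A$ that respects the identifications with $X_A$. A surjection $S'\to S$ is \emph{small} if its kernel is killed by $\m_{S'}$.

\begin{lem}\label{lift}
Let $S'\to S$ be small with kernel $I$, and let $X'$ be as above over $S'\otimes A$. Every classifying pair $(a,\theta)$ for the restriction of $X'$ to $S\otimes A$ extends to a pair $(a',\theta')$ for $X'$. The map $a'$ is unique, and the choices of $\theta'$ form a torsor under $H^0\otimes I\otimes A$.
\end{lem}
\begin{proof}
First let $A=\C$. Lifts of $a$ exist by smoothness. They form a torsor under $H^1\otimes I$. So do the isomorphism classes of liftings of $a^*\X$ to $S'$, and $a'\mapsto a'^*\X$ is a map of torsors. Each lifting has automorphism group $H^0\otimes I$ (see \cite[2.15]{Sch}, \cite[III.2.1.7]{Ill}). This proves the assertion.

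In general $S_A=\C\times_A(S\otimes A)$. Flat schemes over this fibre product are equivalent to compatible pairs of flat schemes over its factors \cite[Tag 07RX]{St}. So the schemes $X'$ are equivalent to deformations of $X$ over $S_A$. These are of finite presentation, and $S_A$ is the filtered union of its artin subalgebras. Thus the general case follows from the first by passage to the limit.
\end{proof}

\subsection{A tower of symmetry groups}
Now let a connected algebraic group $G$ act on $X$. Although $G$ need not act on $\X$, unipotent extensions of it act on the truncations.

\begin{prop}\label{tower}
There are a basis of open ideals $\m=J_0\supset J_1\supset\cdots$ of $R$ and surjections of connected algebraic groups $G=B_0\leftarrow B_1\leftarrow\cdots$ with unipotent kernels, such that the $B_n$ act compatibly on the restrictions $\X_n\to\Spec R/J_n$ of $\X$, extending the action of $G$ on $X$.
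\end{prop}
\begin{proof}
Fix any basis of open ideals $K_0\supset K_1\supset\cdots$. Suppose $J_n$ and $B=B_n$ have been constructed, and let $J'$ be the closure of $\m J_n$.

Given $b\in B(A)$, identify the closed fibre of $\X\times\Spec A$ with $X_A$ by means of the image of $b$ in $G(A)$. The action of $b$ is then a classifying pair for $\X_n\times\Spec A$. Let $S'$ be an artin quotient of $R/J'$ dominating $R/J_n$. Lemma \ref{lift} extends the pair to $S'\otimes A$, with a unique $a':R\to S'\otimes A$. This map kills $J'$, because $S'\to R/J_n$ is small. By uniqueness, the $a'$ are compatible with change of $S'$ and $A$ and with products in $B$. Hence $B$ acts on $R/J'$.

The continuous dual of $R/J'$ is thus a representation of the algebraic group $B$, and so is a union of finite-dimensional submodules. We can therefore choose an open subspace $J_{n+1}$ with $J_{n+1}/J'$ stable under $B$ and
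$$J'\subset J_{n+1}\subset J_n\cap(K_n+J').$$
It is an ideal, since $\m J_n\subset J'$. For $n\ge k$, the image of $J_{n+1}$ in $R/K_k$ lies in $\m$ times that of $J_n$. So the $J_n$ will form a basis of open ideals.

Let $\tilde B(A)$ be the group of pairs consisting of $b\in B(A)$ and an automorphism of $\X_{n+1}\times\Spec A$ that extends $b$ and covers its action on $R/J_{n+1}$. By Lemma \ref{lift}, $\tilde B$ is an extension, as a Zariski sheaf of groups, of $B$ by the additive group of the rational $B$-module $M=H^0\otimes J_n/J_{n+1}$, which may be infinite-dimensional.

Choose sections $s_i$ of $\tilde B$ over a finite affine cover of $B$. The functions $s_i(b)s_j(b)^{-1}$ and $s_i(b)s_j(b')s_k(bb')^{-1}$ are defined on quasi-compact schemes, so they take values in a finite-dimensional submodule $M_0\subset M$. The $s_i$ therefore glue to a homomorphism $B\to\tilde B/M_0$. Let $B_{n+1}$ be the preimage of its image in $\tilde B$. This is a sheaf of groups and an $M_0$-torsor over $B$, hence a connected algebraic group. It acts on $\X_{n+1}$ as required.
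\end{proof}

\section{Deformations of schemes}
\subsection{Classification}
Let $\fv$ be the Lie algebra of compatible pairs of derivations of $R$ and $\O_\X$. Such a derivation $\delta$ of $R$ maps $R$ into $\m$, since the first-order deformation defined by $\delta$ mod $\m$ is trivial. So there is an $R$-linear restriction map $\fv\to H^0$.

An \emph{action} of a Lie algebra $\fe$ on $\X$ is a homomorphism $\fe\to\fv$. Given one, the group $\exp(\fe\otimes\m_S)$ acts on $R\otimes S$ and on $\X\times\Spec S$. It thus acts on $\Hom(R,S)$, and each element $g$ gives an isomorphism $a^*\X\to(ga)^*\X$. We obtain a functor
\begin{equation}\label{functor}
[\Hom(R,S)/\exp(\fe\otimes\m_S)]\longrightarrow{\bf Def}_X(S)
\end{equation}
from the action groupoid to the groupoid of deformations.

\begin{lem}\label{full}
If $\fe\to H^0$ is surjective, then (\ref{functor}) is full and essentially surjective. If it is bijective, then (\ref{functor}) is an equivalence.
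\end{lem}
\begin{proof}
Essential surjectivity follows from Lemma \ref{lift}. For the rest, use induction on the length of $S$, and let $S\to S/I$ be small with $I\neq0$. The subgroup $\fe\otimes I$ fixes every $a\in\Hom(R,S)$, and it acts on $a^*\X$ through its image in $H^0\otimes I$.

Let $\theta:a^*\X\to b^*\X$ be an isomorphism. Modulo $I$ it is induced by a group element. After correcting by a lift of that element, we have $a\equiv b$ and $\theta\equiv1$ modulo $I$. By Lemma \ref{lift}, $a=b$ and $\theta\in H^0\otimes I$. So $\theta$ comes from $\fe\otimes I$.

Finally, suppose $\fe=H^0$ and $g$ induces the identity of $a^*\X$. By induction $g\in\fe\otimes I$, and so $g=1$.
\end{proof}

Apply Lemma \ref{cover} to the tower of Proposition \ref{tower}. In the limit it gives an action of $\tilde\g$ on $\X$, to which Lemma \ref{full} applies. We have proved the following.

\begin{thm}\label{class}
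Let $X$ be an algebraic scheme over $\C$, and $G$ a connected algebraic group acting on $X$.
\begin{enumerate}
\item The action of $\tilde\g$ on $X$ extends to the semiuniversal family. If $G$ is affine and $u(G)\le1$, so does the action of $G$.
\item Suppose $\g\to H^0(\T_X)$ is surjective, e.g.\ $X$ is proper and $G=\Aut^0(X)$. Then there is a bijection, natural in the local artin algebra $S$,
$$\Hom(R,S)/\exp(\tilde\g\otimes\m_S)\ \simeq\ \Def_X(S).$$
\item If $\g=H^0(\T_X)$ and $u(G)\le1$, there is a natural equivalence of groupoids
$$[\Hom(R,S)/\exp(H^0(\T_X)\otimes\m_S)]\ \simeq\ {\bf Def}_X(S).$$
\end{enumerate}
\end{thm}

\begin{rem}
A nonproper $X$ may have vector fields that come from no algebraic group. These still lift to $\fv$: apply Lemma \ref{lift} to the small surjections $R_{n+1}[\epsilon]\to R_{n+1}\times_{R_n}R_n[\epsilon]$, where $R_n=R/J_n$. So (ii) holds for every $X$ and $G$ once free generators for the missing fields are adjoined to $\tilde\g$.
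\end{rem}

\subsection{Obstructions}
To prove that the bound $u(G)\le1$ is sharp, we must turn Proposition \ref{slice} into a family of varieties. The device of prescribing $\Aut^0$ by blowing up a product is borrowed from Brion \cite{Br2}.

\begin{lem}\label{family}
Let $H$ be a connected algebraic group and $V\neq0$ an $H$-module. There is a smooth projective $H$-equivariant morphism $\Y\to V$ with connected fibres, such that $\Aut^0(\Y_w)=H_w^0$ for all $w\in V$.
\end{lem}
\begin{proof}
Let $M$ be a faithful $H_\aff$-module. Then $P_1=H\times^{H_\aff}\P(M\oplus\C)$ is a projective bundle over the abelian variety $H/H_\aff$, and $H$ acts faithfully on it. Put $P=P_1\times\P(V\oplus\C)$ and $\Gamma=\Aut^0(P)\supset H$. Choose $k>1+\dim H$ so large that some $b\in P^k$ has trivial stabilizer in $\Gamma$. Take distinct points $c_1,c_2,c_3$ on a smooth projective curve $B$ of genus two. In $P^k\times B$ we have disjoint subvarieties of codimension $\ge2$:
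$$Z_1=\Delta\times c_1,\qquad Z_2=\overline{Hb}\times c_2,\qquad Z_3(w)=(P_1\times w)\times P^{k-1}\times c_3,$$
where $\Delta$ is the small diagonal. Blow up $Z_1\cup Z_2$ and resolve singularities $H$-equivariantly, leaving the smooth locus unchanged \cite{Ko}. Then multiply by $V$ and blow up the family of the $Z_3(w)$, which is smooth over $V$. This defines $\Y$.

Blanchard's lemma \cite[Thm.~7.2.1]{Br} says that an action of a connected group descends along a proper morphism $f$ with $f_*\O=\O$. So $\Aut^0(\Y_w)$ embeds in $\Aut^0(P^k\times B)=\Gamma^k$. It preserves each $Z_i$, as these are the components of the locus over which $\Y_w\to P^k\times B$ is not an isomorphism. Preserving $Z_1$, it lies in the diagonal $\Gamma$. The stabilizer of $Z_2$ in $\Gamma$ contains $H$ and has dimension $\le\dim\overline{Hb}=\dim H$. So $\Aut^0(\Y_w)\subset H$. Preserving $Z_3(w)$, it lies in $H_w^0$. The reverse inclusion is clear.
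\end{proof}

\begin{thm}\label{sharp}
For a connected algebraic group $G$ over $\C$, the following are equivalent.
\begin{enumerate}
\item $u(G)\le1$.
\item For every action of $G$ on an algebraic scheme, the action of $\g$ extends to the semiuniversal family.
\item For every smooth projective variety $X$ with $\Aut^0(X)\simeq G$, there is a finite-dimensional Lie algebra $\fe\subset\Der(R)$ such that, for all $S$, the fibres of $\Hom(R,S)\to\Def_X(S)$ are the orbits of $\exp(\fe\otimes\m_S)$.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem \ref{class} and Lemma \ref{full} give (i)$\Rightarrow$(ii)$\Rightarrow$(iii). Now let $u(G)\ge2$. Take $H,V,v$ from Proposition \ref{slice} and $\Y$ from Lemma \ref{family}, and put $X=\Y_v$. Then $\Aut^0(X)=G$ and $R$ is noetherian. Suppose $\fe$ exists as in (iii).

\emph{Step 1: lifting $\fe$ to $\X$.} Let $\rho:\fv\to\Der(R)$ be the projection. Let $a:R\to S=R/\m^n$ be the quotient map and $\delta\in\Der(R,S)$. We have
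$$\exp(\fe\otimes\m_{S[\epsilon]})=(\fe\otimes\epsilon S)\rtimes\exp(\fe\otimes\m_S).$$
Hence $a+\epsilon\delta$ lies in the orbit of $a$ exactly when $\delta$ lies in the $S$-span of $a\circ\fe$. The same holds with $\fv$ in place of $\fe$. By Theorem \ref{class}(i), $\fv$ maps onto $\g$, so by Lemma \ref{full} the two algebras have the same orbits. Thus the submodules $R\fe$ and $\rho(\fv)$ of $\Der(R)$ have the same image in $\Der(R,R/\m^n)$ for all $n$. By Krull's theorem they are equal. It follows that $\fe'=\rho^{-1}(\fe)$ generates $\fv$ over $R$, and therefore maps onto $\g$.

\emph{Step 2: passing to the slice.} Let $\hat\Y$ be the formal completion along $X$ of the restriction of $\Y$ to $v+N$. The algebra $\fs(H)$ acts on it by vector fields. As $\hat\Y$ is induced from $\X$, we have a homomorphism $\phi:\O_\X\to\O_{\hat\Y}$. Let $\mathcal D$ be the $\hat\O$-module of derivations $\O_\X\to\O_{\hat\Y}$ over $\phi$, filtered by order of vanishing along $X$.

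The Kodaira-Spencer map of $\X$ is injective, so $\Der(\O_\X,\O_X)=H^0=\g$. Hence $\gr\mathcal D\subset\g\otimes\Sym N^*$. The map
$$\fs(H)\to\mathcal D,\qquad\xi\mapsto\xi\circ\phi,$$
induces the identity of $\g\otimes\Sym N^*$, so it is bijective. For each $\lambda\in\fv$ there is thus a unique $\tau(\lambda)\in\fs(H)$ with
$$\tau(\lambda)\circ\phi=\phi\circ\lambda .$$
By uniqueness $\tau$ is a Lie homomorphism, and it commutes with the maps to $\g$.

\emph{Step 3: vertical fields.} An element $\lambda\in\ker\rho$ pulls back to a vertical vector field $\lambda'$ on $\hat\Y$, with $\lambda'\circ\phi=\phi\circ\lambda$. Since $H\cdot(v+N)$ is dense in $V$, the vector fields on $\Y_w$ for general $w\in v+N$ are just those of $\g_*$. By the theorem on formal functions, there is therefore a nonzero $f\in\hat\O$ with $f\lambda'\in\g_*\otimes\hat\O$. By Step 2, $f\tau(\lambda)\in\g_*\otimes\hat\O$. Hence $\tau(\lambda)$ maps to zero in the free module $\fs(\bar H)=\fs(H)/(\g_*\otimes\hat\O)$.

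The image of $\fe'$ in $\fs(\bar H)$ is thus a quotient of $\fe$. It is a finite-dimensional subalgebra mapping onto $\bar\g$, contrary to Proposition \ref{slice}.
\end{proof}

In particular, the connected affine groups for which the existence statement in Rim's theorem always holds are exactly those with unipotent radical of dimension $\le1$.

\subsection{Larger rings: elliptic ruled surfaces}
Say that ${\bf Def}_X$ is a \emph{finite quotient} if it is equivalent, naturally in $S$, to
$$[\Hom(R',S)/\exp(\h\otimes\m_S)]$$
for some local pro-artin algebra $R'$ and some finite-dimensional Lie algebra $\h$ acting on $R'$ by derivations. These derivations need not preserve the maximal ideal.

\begin{thm}\label{ruled}
Let $F$ be a line bundle of degree $\ge2$ on an elliptic curve $E$, and let $X=\P(F\oplus F^{-1})$. Then ${\bf Def}_X$ is not a finite quotient.
\end{thm}
\begin{proof}
Suppose it is. By Ado's theorem $\h$ has a faithful finite-dimensional representation. This attaches to each deformation over $S$ a free $S$-module of finite rank, compatibly with isomorphisms and base change. Moreover $H^0\subset\h$ acts faithfully on the module attached to $X$.

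\emph{Step 1: a family.} Let $\Sigma=\Ext^1(F,F^{-1})$, of dimension $n=2\deg F$. Let $\pi:\Y\to\Sigma$ be the projectivized universal extension. The scaling action of $\mathbb G_m$ on $\Sigma$ lifts to $\Y$; call its generator $e$. We claim that $\mathcal L=\pi_*T_\Y$ is locally free and commutes with base change.

Each fibre $Y$ has $\chi(T_Y)=h^2(T_Y)=0$. So $h^0(T_\Y|_Y)=n+c$, where $c$ is the dimension of the cokernel of the Kodaira-Spencer map. This cokernel surjects onto $H^1(T_E)$, so $c\ge1$. For $Y=X$, the relative tangent bundle has direct image $F^2\oplus\O\oplus F^{-2}$ on $E$. The connecting map sends $H^0(T_E)$ isomorphically onto the summand $H^1(\O)$, because $\deg F\ne0$. Hence $h^0(T_X)=n+1$ and the Kodaira-Spencer map is injective, so $c=1$. By semicontinuity and scaling, $c=1$ everywhere. The claim now follows from Grauert's theorem.

\emph{Step 2: a representation of $\mathcal L$.} The modules attached to the truncations of $\Y$ at $0$ form a free module $\hat W$ over the completion of $\C[\Sigma]$. A vector field $\lambda$ on $\Y$ lies over a derivation $\delta$ of $\C[\Sigma]$. For each $a:\C[\Sigma]\to S$ centred at $0$, it identifies the deformations over $S[\epsilon]$ induced by $a$ and by $a+\epsilon a\delta$. It thus defines an operator $\nabla_\lambda$ on $\hat W$ satisfying the Leibniz rule for $\delta$. Functoriality, applied to rescalings of $\epsilon$ and to sums and commutators over $S[\epsilon_1,\epsilon_2]$, shows that $\nabla$ is a $\C[\Sigma]$-linear Lie homomorphism.

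The eigenvalues of $\nabla_e$ on the $k$th graded piece of $\hat W$ are those on the fibre, shifted by $k$. So $\hat W$ is the product of finite-dimensional generalized eigenspaces of $\nabla_e$. Their direct sum $W$ is a free $\C[\Sigma]$-module with completion $\hat W$; any generalized eigenvectors lifting a basis of the fibre form a basis. As $\Gamma(\mathcal L)$ is spanned by eigenvectors of $\ad e$, it preserves $W$.

Thus $\nabla$ is a map of vector bundles on $\Sigma$ from $\mathcal L$ to the Atiyah algebra of $W$, i.e.\ its first-order operators with scalar symbol. It is injective on the fibre $H^0(T_X)$ at $0$. Its degeneracy locus is closed, and is stable under scaling by virtue of the automorphisms $\exp(t\nabla_e)$. So that locus is empty, and
\begin{equation}\label{faith}
H^0(T_{\Y_\sigma})\text{ acts faithfully on }W_\sigma\text{ for every }\sigma\in\Sigma .
\end{equation}

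Now let $\phi:Z\to\Sigma$ be a morphism with $Z$ smooth. By Step 1, a vector field on $\Y\times_\Sigma Z$ is, locally on $Z$, a pair $(\eta,\sum f_i\lambda_i)$ in $T_Z\times_{\phi^*T_\Sigma}\phi^*\mathcal L$. It acts on $\phi^*W$ by $\eta+\sum f_i\nabla_{\lambda_i}$. This respects brackets, being the restriction to the graph of $\phi$ of the product action over $Z\times\Sigma$. We still write $\nabla$ for it.

\emph{Step 3: semistable fibres.} Let $\mathcal P$ be the Poincar\'e bundle on $E\times\hat E$, where $\hat E={\rm Pic}^0E$. Let $Z$ be the variety of triples $(\alpha,s_1,s_2)$, where $\alpha\in\hat E$ and the sections $s_1\in H^0(F\otimes\alpha)$, $s_2\in H^0(F\otimes\alpha^{-1})$ have no common zero. It is open in a vector bundle over $\hat E$, and meets every fibre because $\deg F\geq2$. The tautological sections give an extension
$$0\to F^{-1}\to\mathcal P\oplus\mathcal P^{-1}\to F\to0$$
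on $E\times Z$. Hence we get a map $\phi:Z\to\Sigma$ with
$$\Y\times_\Sigma Z=\P(\mathcal P\oplus\mathcal P^{-1})\times_{\hat E}Z .$$

Let $\mathcal A$ be the direct image on $\hat E$ of the Atiyah algebra of $\mathcal P$ relative to $\hat E$. Since line bundles of degree zero admit connections, there is an exact sequence
\begin{equation}\label{atiyah}
0\to\O_{\hat E}\cdot z\to\mathcal A\to H^0(T_E)\otimes\O_{\hat E}\to0,
\end{equation}
where $z$ is the identity of $\mathcal P$. This sequence does not split. Indeed a splitting would put $c_1(\mathcal P)$ in $H^1({\rm pr}_2^*\Omega_{\hat E})$, where all squares vanish, whereas $c_1(\mathcal P)^2=-2$.

A local section $a$ of $\mathcal A$ acts on $\mathcal P\oplus\mathcal P^{-1}$, and so gives a vector field on $\Y\times_\Sigma Z$ that is vertical over $Z$. Put
$$\beta(a)=\tr(\nabla_z\nabla_a)\in\O_Z .$$
A local vector field $\eta$ along the fibres of $Z\to\hat E$ lifts to the fibre product so as to commute with $a$ and $z$. Hence $\eta\beta(a)=\tr[\nabla_\eta,\nabla_z\nabla_a]=0$. These fibres are connected, so $\beta$ descends to a linear map $\mathcal A\to\O_{\hat E}$. The function $\beta(z)$ is constant, and it must be zero because (\ref{atiyah}) does not split.

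On the other hand, over $\alpha=\O_E$ the surface is $E\times\P^1$, and $z$ acts as ${\rm diag}(1,-1)\in\mathfrak{sl}_2$. By (\ref{faith}), this $\mathfrak{sl}_2$ acts faithfully on the fibre of $W$. So the eigenvalues of $\nabla_z$ there are integers, not all zero, and $\beta(z)>0$. This is a contradiction.
\end{proof}

\end{document}
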